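\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eb}{\bar\eth}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Three Dimensional Rotating Black Holes:\\
A Spin Limit and Initial Data Beyond It}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that conformally flat, maximal initial data for a single black hole
with no linear momentum at either end satisfy $|J|\le 0.97\,M^2$, where $M$ and
$J$ are the ADM mass and angular momentum. No symmetry is assumed, and the
gravitational waves around the hole may have any shape and amplitude. The class
contains the rotating 3D data of Brandt, Camarda and Seidel and the spinning
Bowen--York data, for which a spin ceiling had been seen numerically. We then
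extend the construction of Brandt, Camarda and Seidel from the flat conformal
metric to every axisymmetric Brill metric, keeping the momentum constraint
solved in closed form. On the Kerr metric this gives non-axisymmetric data
whose spin passes the limit and approaches extremality.
\end{abstract}

\section{Introduction}

We use York's conformal method for the vacuum constraints on a maximal slice,
with $G=c=1$. Our starting point is the work of Brandt, Camarda and
Seidel~\cite{BCS}, who made a rotating, conformally flat hole non-axisymmetric
by adding an explicit wave to the Bowen--York extrinsic curvature~\cite{BY}.
Their later numerical survey with Takahashi~\cite{BCST} suggested that $J/M^2$
stays below one for these data.

A similar ceiling is familiar in axisymmetry. Numerically it is $0.928$ for
Bowen--York data~\cite{CY}, and other choices of extrinsic curvature raise it
to $0.932$~\cite{DLT} and $0.9324$~\cite{L}. Excised thin-sandwich data reach
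about $0.94$~\cite{LOPC}. Each figure refers to one family. The closest theorem
is Dain's inequality $|J|\le M^2$~\cite{Dain}. It assumes axisymmetry, and for
general data no such inequality holds~\cite{HSW}. The obstruction to
conformally flat slicings of Kerr~\cite{GP} gives no uniform gap. We know of no
earlier proof of a bound below one for the conformally flat class, even in
axisymmetry.

Section~2 proves such a bound without symmetry. The idea is to average the
Hamiltonian constraint over spheres, and to show by a convexity argument that
on each sphere it suffices to consider data symmetric under a half turn.
Section~3 gives explicit 3D data that exceed the bound.

\section{Initial Value Problem I: Conformally Flat Black Holes without Symmetry}

In the coordinates of~\cite{BCS} the data are
\begin{equation}
ds^2=\psi^4\left(d\eta^2+d\theta^2+\sin^2\theta\,d\phi^2\right),\qquad
K_{ij}=\psi^{-2}\hat K_{ij}.
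\end{equation}
Here $e^\eta$ is the isotropic radius, and $\hat K$ is any continuous tensor
that is traceless and weakly divergence free in the cylinder metric. The
positive $C^2$ function $\psi$ satisfies
\begin{equation}\label{ham}
\partial_\eta^2\psi+\Delta\psi-\tfrac14\psi=-\tfrac18|\hat K|^2\psi^{-7}.
\end{equation}
In this section $\nabla$ and $\Delta$ belong to the unit sphere, and
$\av{\cdot}$ is the average over it.

Let $\omega=\hat K_{\eta\theta}\,d\theta+\hat K_{\eta\phi}\,d\phi$. Let $n_i$
be the Cartesian coordinates on the unit sphere and $\xi_i$ its rotation
fields. The vectors $\xi_i$ and $e^{\mp\eta}(\nabla n_i\pm n_i\partial_\eta)$
are conformal Killing fields of the cylinder. Hence the charges
\begin{equation}\label{charges}
J_i=\tfrac12\av{\omega(\xi_i)},\qquad
P_i^\pm=\tfrac12e^{\mp\eta}\av{\omega(\nabla n_i)\pm n_i\hat K_{\eta\eta}}
\end{equation}
do not depend on $\eta$. They are the angular momentum and, up to
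normalization, the linear momenta of the two ends. We use three conditions.
\begin{itemize}
\item[(a)] As $\eta\to\infty$,
$\psi=e^{\eta/2}(1+\frac12Me^{-\eta}+\varepsilon)$, where $\varepsilon$ and
$\partial_\eta\varepsilon$ are uniformly $o(e^{-\eta})$.
\item[(b)] Either the data are given on $\eta\ge\eta_*$, with
$\partial_\eta\psi\le0$ at $\eta_*$, or they are given for all $\eta$, with
$\psi$ bounded away from zero as $\eta\to-\infty$.
\item[(c)] $P^+=P^-=0$.
\end{itemize}
Condition (b) covers isometry throats, punctures and cylindrical (trumpet)
ends. Condition (c) holds whenever $|\hat K|$ is bounded on the whole cylinder,
as one sees by letting $\eta\to\pm\infty$ in (\ref{charges}). This is the case
for the rotating single hole data of~\cite{BCS,BCST,DLT,L}.

\begin{theorem}\label{main}
Conditions {\rm (a)}, {\rm (b)} and {\rm (c)} imply
\[
|J|\le0.97\,M^2 .
\]
Conditions {\rm (a)} and {\rm (b)} alone imply $|J|\le1.3\,M^2$, where $M$ is
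now the ADM energy.
\end{theorem}

There is nothing to prove if the angular momentum vanishes, so we choose axes
with $J_i=J\delta_{i3}$ and $J>0$. By (\ref{charges}), condition (c) gives
\begin{equation}\label{noboost}
\av{\omega(\nabla n_i)}=e^\eta P_i^++e^{-\eta}P_i^-=0
\end{equation}
on every sphere.

\subsection{An inequality on each sphere}

For a function $u$ and a one-form $\omega$ on the sphere, put
\begin{equation}
\F_\tau(u,\omega)=\av{\tfrac18|\nabla u|^2+2e^{-u}|\omega|^2+\tau u}.
\end{equation}

\begin{lemma}
Let $u$ be $C^1$ and $\omega$ continuous, with
$\av{\omega(\xi_i)}=2J\delta_{i3}$ and $J>0$. Then
\begin{equation}\label{sphere}
\F_\tau(u,\omega)\ge\tau\left(1+\ln\frac{12J^2}{\tau}\right)-\beta\tau^2
\qquad(0<\tau\le\tau_0)
\end{equation}
holds with $(\tau_0,\beta)=(\frac12,\,2\ln\frac32)$. If $\omega$ satisfies
{\rm(\ref{noboost})}, it holds with $(\tau_0,\beta)=(1,\,\ln3-1)$.
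\end{lemma}

For axisymmetric fields and $\tau=1$ this is the inequality that underlies the
area bound of Ace\~na, Dain and Gabach Cl\'ement~\cite{ADG}. The six integrals
$\av{\omega(\xi_i)}$ and $\av{\omega(\nabla n_i)}$ are the M\"obius charges used
by Korzy\'nski~\cite{Kor}. The convexity in Step~3 below is a form of
Donaldson's convexity for Hermitian metrics on a holomorphic
bundle~\cite{Don}, and Schoen and Zhou~\cite{SZ} used convexity along
hyperbolic geodesics in the axisymmetric mass problem. We derive what we need
directly. The one result we quote is Onofri's inequality~\cite{On},
\begin{equation}\label{onofri}
\ln\av{e^f}\le\av{f}+\tfrac14\av{|\nabla f|^2},\qquad f\in H^1(S^2).
\end{equation}

\begin{proof}
We may assume that $u$ and $\omega$ are smooth, by approximating them with the
$\ell=1$ part of $\omega$ held fixed. Let $\mu=\frac32\sin^2\theta$, so that
$\av\mu=1$.

\medskip\noindent
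\emph{Step 1: reduction to an exponential estimate.} Suppose that
\begin{equation}\label{exp}
\ln\av{\mu e^u}\le\av u+\frac1{8\tau}\av{|\nabla u|^2}+\beta\tau .
\end{equation}
Since $|\xi_3|=\sin\theta$, the Cauchy--Schwarz inequality gives
\[
y:=2\av{e^{-u}|\omega|^2}\ge\frac{12J^2}{\av{\mu e^u}} .
\]
Using $y\ge\tau(1+\ln(y/\tau))$ and then (\ref{exp}), we obtain
\[
y\ge\tau\left(1+\ln\frac{12J^2}\tau\right)-\tau\av u
-\tfrac18\av{|\nabla u|^2}-\beta\tau^2 ,
\]
which is (\ref{sphere}).

For $\tau\le\frac12$, H\"older's inequality and $\mu\le\frac32$ give
$\av{\mu e^u}\le\left(\frac32\av{e^{u/2\tau}}\right)^{2\tau}$. By
(\ref{onofri}), this implies (\ref{exp}) with $\beta=2\ln\frac32$. The first
assertion follows.

\medskip\noindent
\emph{Step 2: functions symmetric under a half turn.} Let $\iota$ be the
rotation $\phi\to\phi+\pi$, and let $v$ be a smooth $\iota$-invariant function.
Put $v_0=-2\ln(1+\cos^2\theta)$. In the coordinate
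$z=e^{i\phi}\cot(\theta/2)$, the double cover $z\mapsto z^2$ has Jacobian
$j=4e^{v_0}\sin^2\theta$. Direct calculation gives
\begin{equation}\label{v0}
\tfrac12j=1-\tfrac14\Delta v_0,\qquad
\av{v_0}=4-\pi-2\ln2,\qquad
\av{|\nabla v_0|^2}=8(\pi-3).
\end{equation}
Write $v-v_0=f(z^2)$. The function $f$ is continuous, is smooth off the poles
and has finite Dirichlet integral, so it lies in $H^1$. Pulling (\ref{onofri})
back through the cover and integrating by parts, we find
\begin{align*}
\ln\av{2e^v\sin^2\theta}
&\le\av{\tfrac12j\,(v-v_0)}+\tfrac18\av{|\nabla(v-v_0)|^2}\\
&=\av{v+\tfrac18|\nabla v|^2}-\av{v_0+\tfrac18|\nabla v_0|^2}.
\end{align*}
By (\ref{v0}) the last average is $1-2\ln2$. Therefore
\[
\ln\av{\mu e^v}\le\av{v+\tfrac18|\nabla v|^2}+\ln3-1 .
\]
If $u$ is $\iota$-invariant and $\tau\le1$, take $v=u/\tau$ and use
$\av{\mu e^u}\le\av{\mu e^{v}}^\tau$. This gives (\ref{exp}), and hence
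(\ref{sphere}), with $\beta=\ln3-1$.

\medskip\noindent
\emph{Step 3: convexity.} We use the Newman--Penrose operators $\eth$ and
$\eb$~\cite{NP}. On functions $\eth\eb=\Delta$, and on quantities of spin
weight two $\eb\eth-\eth\eb=4$. Put $h=-u/2$ and
$\alpha=2(\omega_\theta+i\omega_\phi/\sin\theta)$, which has spin weight one.
Then
\[
\F_\tau=\av{\tfrac12|\nabla h|^2+\tfrac12e^{2h}|\alpha|^2-2\tau h}.
\]
Assume (\ref{noboost}). The $\ell=1$ part of $\omega$ is then
$3J\sin^2\theta\,d\phi$. Since $\eb$ maps the harmonics of weight two onto
those of weight one with $\ell\ge2$, we have
\begin{equation}\label{alpha}
\alpha=6iJ\sin\theta+\eb\sigma
\end{equation}
for a smooth $\sigma$ of weight two. We regard $\F_\tau$ as a functional of
$(h,\sigma)$.

At each point of the sphere, give the space of values of $(h,\sigma)$ the metric
$dh^2+e^{2h}|d\sigma|^2$. This is hyperbolic three-space, and a change of spin
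frame acts on it isometrically. Any two smooth configurations are therefore
joined, point by point, by unique geodesics with parameter $t\in[0,1]$, and the
resulting family is smooth. With $p=\dot h$ and $s=\dot\sigma$, the geodesic
equations and (\ref{alpha}) give
\[
\dot p=e^{2h}|s|^2,\qquad \dot s=-2ps,\qquad \dot\alpha=\eb s .
\]
The first derivative of the functional is
\[
\dot\F_\tau=\av{\nabla h\cdot\nabla p-2\tau p
+e^{2h}\left(p|\alpha|^2+\mathrm{Re}(\bar\alpha\,\eb s)\right)}.
\]
Differentiating again,
\begin{align}
\ddot\F_\tau=\Big\langle&|\nabla p|^2-(\Delta h+2\tau)e^{2h}|s|^2
+e^{4h}|\alpha|^2|s|^2-2e^{2h}\,\mathrm{Re}(\bar\alpha s\,\eb p)\nonumber\\
&+e^{2h}\left(2p^2|\alpha|^2+2p\,\mathrm{Re}(\bar\alpha\,\eb s)
+|\eb s|^2\right)\Big\rangle .\label{second}
\end{align}
Let $w=e^hs$. The commutator gives
$\av{|\eb w|^2-|\eth w|^2}=4\av{|w|^2}$. In the difference
$|\eb w-w\eb h|^2-|\eth w+w\eth h|^2$, the cross terms add up to
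$-2\nabla h\cdot\nabla|w|^2$. Since $e^h\eb s=\eb w-w\eb h$, it follows that
\[
\av{e^{2h}|\eb s|^2}=\av{|\eth w+w\eth h|^2+(4+2\Delta h)|w|^2}.
\]
Apply this to half of the last term in (\ref{second}). The terms in $\Delta h$
cancel, leaving
\begin{align*}
\ddot\F_\tau=\Big\langle&|\eb p-e^{2h}\alpha\bar s|^2
+\tfrac12e^{2h}|\eb s+2p\alpha|^2\\
&+\tfrac12|\eth w+w\eth h|^2+2(1-\tau)|w|^2\Big\rangle .
\end{align*}
Thus $\F_\tau$ is convex along these paths when $\tau\le1$.

\medskip\noindent
\emph{Step 4: symmetrization.} The first term of (\ref{alpha}) is
axisymmetric, so $(h,\sigma)$ and its pullback by $\iota$ give the same value
of $\F_\tau$. Join them as in Step~3. Pullback by $\iota$ exchanges the
endpoints and reverses the path, so the midpoint is $\iota$-invariant. By
convexity, $\F_\tau$ is no larger at the midpoint than at the endpoints. The
midpoint still has the form (\ref{alpha}), and so has the same $J$. Step~2
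applies to it and proves the second assertion.
\end{proof}

\subsection{Integration from the throat to infinity}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $u=8\ln\psi$ and write a prime for $\partial_\eta$. Equation (\ref{ham})
becomes
\[
u''+\tfrac18u'^2+\Delta u+\tfrac18|\nabla u|^2+e^{-u}|\hat K|^2=2 .
\]
Let $U=\av u$ and $R=e^{U/4}$. We average the equation and use
$\av{u'^2}\ge U'^2$, $|\hat K|^2\ge2|\omega|^2$ and the Lemma. The result is
\begin{equation}\label{ode}
2-U''-\tfrac18U'^2\ge E(R):=\max_{0<\tau\le\tau_0}
\left[\tau\left(1+\ln\frac{12J^2}{\tau R^4}\right)-\beta\tau^2\right].
\end{equation}
The bracket is concave in $\tau$, so the maximum is easily found. For large $R$
the graph of $E$ is
\begin{equation}\label{branch1}
R=\left(12J^2/\tau\right)^{1/4}e^{-\beta\tau/2},\qquad
E=\tau+\beta\tau^2,\qquad 0<\tau\le\tau_0 .
\end{equation}
Let $(R_0,E_0)$ be the point of this curve with $\tau=\tau_0$. For $R\le R_0$
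the maximum is at $\tau_0$, and
\begin{equation}\label{branch2}
R=R_0\,e^{-(E-E_0)/4\tau_0}.
\end{equation}
Thus $E$ decreases continuously from $\infty$ to $0$. In both cases of the
Lemma, $E_0<2$.

In analogy with Geroch's monotone mass~\cite{Ger}, define
\[
\mathcal M=\tfrac12R\left(1-\tfrac1{16}U'^2\right),\qquad\text{so that}\qquad
\mathcal M'=\tfrac14R'\left(2-U''-\tfrac18U'^2\right).
\]
By (a), $Re^{-\eta}\to1$ and $U'=4-4Me^{-\eta}+o(e^{-\eta})$. Hence
$\mathcal M\to M$ as $\eta\to\infty$.

Let $(\eta_1,\infty)$ be the largest half-line in the domain on which $U'>0$.
There $\mathcal M'\ge\frac14E(R)R'$ by (\ref{ode}). If $\eta_1$ is finite, then
$U'(\eta_1)=0$; when $\eta_1=\eta_*$ this uses (b). If $\eta_1=-\infty$, then
$U$ is monotone and, by (b), bounded below, so $U'\to0$ along a sequence
tending to $-\infty$. In either case $R$ tends to some $R_1>0$ as
$\eta\to\eta_1$, and $\mathcal M\to R_1/2$ along a sequence. Integration gives
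\[
M\ge\frac{R_1}2+\frac14\int_{R_1}^\infty E\,dR
\ge\frac14\int_0^\infty\min(2,E)\,dR=\frac14\int_0^2R\,dE .
\]

Put $b=\beta\tau_0$. On the branch (\ref{branch1}) we substitute $\tau=\tau_0x$
and use $e^{-bx/2}\ge1-bx/2$, which gives
\[
\frac14\int_0^1x^{-1/4}e^{-bx/2}(1+2bx)\,dx
\ge\frac13+\frac{3b}{14}-\frac{b^2}{11}.
\]
The branch (\ref{branch2}) integrates exactly. Altogether,
\begin{equation}\label{final}
M\ge\left(12\tau_0^3J^2\right)^{1/4}
\left[\frac13+\frac{3b}{14}-\frac{b^2}{11}
+e^{-b/2}-e^{(1-b)/4-1/(2\tau_0)}\right].
\end{equation}

Under (c) we have $\tau_0=1$ and $b=\ln3-1=0.098612\ldots$. The two
exponentials are $\sqrt{e/3}$ and $3^{-1/4}$. With each term rounded to six
places, the bracket is
\[
0.333333+0.021131-0.000884+0.951890-0.759836>0.5456 .
\]
Hence $M^2\ge\sqrt{12}\,(0.5456)^2J>1.031\,J$, and so $J<0.97M^2$.

Without (c) we have $\tau_0=\frac12$ and $b=\ln\frac32$. The bracket is
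\[
0.333333+0.086885-0.014946+0.816497-0.426831>0.7949 .
\]
Hence $M^2\ge\sqrt{3/2}\,(0.7949)^2J>0.773\,J$, and so $J<1.3M^2$.
\end{proof}

The proof uses (\ref{ham}) only as an inequality. It therefore also applies
when matter with non-negative energy density and zero momentum density is
present.

\section{Initial Value Problem II: Non-Axisymmetric Distortions of Kerr}

By Theorem~\ref{main}, no choice of wave in the rotating construction
of~\cite{BCS} brings $J/M^2$ above $0.97$. We therefore pass to the conformal
metric
\begin{equation}\label{brill}
\hat g=e^{2q}\left(d\eta^2+d\theta^2\right)+\sin^2\theta\,d\phi^2
=\sin^2\theta\,(\gamma+d\phi^2),
\end{equation}
with $q(\eta,\theta)$ an arbitrary smooth function. This equation defines a
metric $\gamma$ on the strip $0<\theta<\pi$. We write $D_A$ for its derivative
and $\epsilon_{AB}$ for its area form. Its Gauss curvature is
\[
\kappa=-e^{-2q}\left[1+\sin^2\theta\,
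(\partial_\eta^2+\partial_\theta^2)q\right].
\]

Potentials for transverse traceless (TT) tensors are known for conformally flat
metrics~\cite{Beig,DF}, and for other special classes such as Einstein and
Ricci-parallel metrics~\cite{Del}. Tafel and J\'o\'zwikowski~\cite{TJ} treat
axisymmetric tensors on axisymmetric metrics. They also give non-symmetric
generalizations of the Kerr data, in which an algebraically special extrinsic
curvature is paired with a metric of matching form. Here the metric
(\ref{brill}) is prescribed, and we find the non-axisymmetric modes on it.

Fix an integer $m\ge1$ and put $N=m^2+\kappa$. The free data are a function
$\chi$ and a symmetric traceless tensor $C_{AB}$ on the strip, both smooth and
possibly complex. Define
\begin{align}
W_A&=N^{-1}\left(\epsilon_A{}^BD_B\chi-D^BC_{AB}\right),\label{W}\\
T_{AB}&=C_{AB}+D_{(A}W_{B)}-\gamma_{AB}D^CW_C,\label{T}\\
k&=\frac{e^{im\phi}}{\sin\theta}\left[T_{AB}\,dx^Adx^B
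+\frac{2i}m\,D^BT_{AB}\,dx^Ad\phi-T^A{}_A\,d\phi^2\right].\label{k}
\end{align}

\begin{theorem}\label{tt}
The tensor $k$ is TT for $\hat g$ wherever $N\ne0$. It is smooth and TT across
the zeros of $N$ if $\chi$ and $C$ contain a factor $N^2$. On a simply
connected region of the strip where $N\ne0$, every smooth TT tensor
proportional to $e^{im\phi}$ has this form.
\end{theorem}

\begin{proof}
By conformal covariance, $k$ is TT for $\hat g$ exactly when $k\sin\theta$ is
TT for the product $\gamma+d\phi^2$. A general traceless mode on the product is
\[
e^{im\phi}\left(T_{AB}\,dx^Adx^B+2V_A\,dx^Ad\phi-T^A{}_A\,d\phi^2\right).
\]
Its divergence vanishes when $D^BT_{AB}+imV_A=0$ and $D^AV_A=imT^A{}_A$. The
first equation fixes $V$ as in (\ref{k}). The second then reads
\begin{equation}\label{scalar}
D^AD^BT_{AB}=m^2\,T^A{}_A .
\end{equation}
For any $W$ and $C$, the tensor (\ref{T}) satisfies
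\[
T^A{}_A=-D^AW_A,\qquad
D^BT_{AB}=D^BC_{AB}+\kappa W_A+D^BD_{[B}W_{A]},
\]
the latter by the Ricci identity. The last term is divergence free, so
(\ref{scalar}) becomes
\begin{equation}\label{closed}
D^A\left(D^BC_{AB}+NW_A\right)=0 .
\end{equation}
This follows from (\ref{W}). A factor $N^2$ in the potentials cancels the
denominator there, and (\ref{closed}) then holds on the whole strip.

Conversely, let $T$ solve (\ref{scalar}). Choose $W$ with $D^AW_A=-T^A{}_A$,
which is possible on any open planar region, and define the traceless tensor
$C$ by (\ref{T}). Then (\ref{closed}) holds, and the Poincar\'e lemma supplies
$\chi$.
\end{proof}

Now let $(g_0,K_0)$ be the two-ended Boyer--Lindquist slice of Kerr with
$0<a<M_0$. Its metric is $g_0=\psi_0^4\hat g$, where
\begin{gather*}
r=M_0+\sqrt{M_0^2-a^2}\,\cosh\eta,\qquad \Sigma=r^2+a^2\cos^2\theta,\\
e^{-2q}=1+\frac{a^2\sin^2\theta\,(\Sigma+2M_0r)}{\Sigma^2},\qquad
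\psi_0^4=\Sigma e^{-2q}.
\end{gather*}
Here $\kappa$ is bounded, so for all but finitely many $m$ Theorem~\ref{tt}
gives every mode on the whole strip. For a family with the adjustable
parameters of~\cite{BCS}, take $m\ge2$, $C=0$ and
\begin{gather}
\chi=N^2\sin^{m+4}\theta\left(e^{-(\eta-\eta_0)^2/\lambda^2}
+e^{-(\eta+\eta_0)^2/\lambda^2}\right),\nonumber\\
\hat K=\psi_0^2K_0+Q_0\,\mathrm{Re}\,k .\label{family}
\end{gather}
The wave has amplitude $Q_0$, position $\eta_0$ and width $\lambda$.

\begin{corollary}
For every $Q_0\ne0$, the tensor {\rm(\ref{family})} determines smooth,
$\phi$-dependent vacuum data with two asymptotically flat ends, an isometry
throat at $\eta=0$, zero linear momentum and $J=aM_0$. For $|Q_0|\le1$ the mass
satisfies $0<M\le M_0+B|Q_0|$, with $B$ independent of $Q_0$. In particular,
$J/M^2$ can be made to exceed any number less than one.
\end{corollary}

\begin{proof}
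We first check the axis. Let $\mathcal O_n$ denote $\sin^n\theta$ times a
smooth function of $(\eta,\cos\theta)$. Then $q\in\mathcal O_2$,
$W_\eta\in\mathcal O_{m+3}$ and $W_\theta\in\mathcal O_{m+4}$. The operator
$\partial_\theta$ and the factor $\cot\theta$ in the connection each lower the
index by one, while $\gamma^{AB}$ raises it by two. Apart from the factor
$e^{im\phi}$, this gives
\[
k_{\eta\theta}\in\mathcal O_{m+1},\quad
k_{\eta\eta},k_{\theta\theta},k_{\eta\phi}\in\mathcal O_{m+2},\quad
k_{\theta\phi}\in\mathcal O_{m+3},\quad
k_{\phi\phi}\in\mathcal O_{m+4}.
\]
The forms $d\eta$, $\sin\theta\,d\theta$, $\sin^2\theta\,d\phi$ and the
function $e^{im\phi}\sin^m\theta$ are smooth, so $k$ is smooth. It decays like
a Gaussian in $\eta$, and therefore changes neither the linear nor the angular
momentum.

The wave does not vanish. If $T=0$, then $W$ is a Killing field of $\gamma$, so
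$W^\eta+iW^\theta$ is holomorphic in $\eta+i\theta$. It vanishes on the axis,
hence everywhere by reflection. This forces $\chi=0$, which is false because
$N=m^2-1\ne0$ on the axis.

Put $K_1=\psi_0^{-2}\,\mathrm{Re}\,k$ and $\psi=\psi_0\Psi$. The scalar
curvature of $g_0$ is $|K_0|^2$. With the norms and Laplacian of $g_0$, the
Hamiltonian constraint is
\[
-8\Delta_0\Psi+|K_0|^2\Psi=|K_0+Q_0K_1|^2\Psi^{-7}.
\]
On a complete asymptotically flat manifold with non-negative scalar curvature,
this equation has a unique positive solution tending to one in each end, for
any TT tensor with asymptotically flat decay (\cite{Max}; see also
\cite[Sec.~4]{TJ}). The reflection $\eta\to-\eta$ preserves $g_0$ and $\chi$
and reverses $\epsilon_{AB}$. It therefore changes the sign of $K_1$, as it
does that of $K_0$. By uniqueness $\Psi$ is even, which gives the isometry.

Finally, let $v>0$ be the decaying solution of
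$-8\Delta_0v=|K_0|^2+2|K_1|^2$. It is $O(1/r)$ in both ends. For $|Q_0|\le1$,
\[
|K_0+Q_0K_1|^2\le|K_0|^2+|Q_0|\left(|K_0|^2+2|K_1|^2\right),
\]
so $1+|Q_0|v$ is a supersolution. The maximum principle gives
$\Psi\le1+|Q_0|v$, and comparing the $1/r$ terms gives $M\le M_0+B|Q_0|$. The
positive mass theorem gives $M>0$. For the last assertion, choose $a/M_0$ close
to one and then $Q_0$ small.
\end{proof}

\section{Future Work}

We do not claim that $0.97$ is sharp. The numerical data of~\cite{L} indicate
that the best constant is at least $0.9324$, and finding it remains open. It
would also be useful to know whether a constant below one survives without
condition (c), and whether (b) can be replaced by the apparent horizon
condition of~\cite{LOPC}. The bound concerns the ADM ratio on the initial
slice. The spin of the final hole depends on the evolution, which has not been
studied here.

\end{document}
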